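\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bsnu}{\boldsymbol{\nu}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\uu}{\mathfrak{u}}
\allowdisplaybreaks

\begin{document}

\title{Lebesgue constants for sparse interpolation\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that hierarchical polynomial interpolation on the cube can be carried out with Lebesgue constant at most $N^2$, where $N$ is the number of nodes, for every lower set and in every dimension. The nodes come from one explicit sequence in $[-1,1]$. The best previous bound valid in all dimensions was cubic, and the best exponent in fixed dimension was larger than $2.16$. For Leja sequences on the polydisc we lower the dimension independent exponent from $2$ to $5/3$.

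We also prove that no sequence has an exponent below $\log_2 3$. For two standard families of sparse grids we find the exact exponent: it is $1$ for Clenshaw--Curtis points and $\log_2 3$ for roots of unity.
\end{abstract}

\section{Introduction}

Sparse interpolation operators are sums of tensor products
$$
 I_\Lambda=\sum_{\bsnu\in\Lambda}\Delta_{\nu_1}\otimes\cdots\otimes\Delta_{\nu_s},
$$
where $\Delta_k$ is the difference of two consecutive univariate interpolation operators and $\Lambda\subset\NN_0^s$ is a finite lower set. They are used to approximate functions of many variables, such as solutions of parametric differential equations, see \cite{BNR,CCS,CD}. The set $\Lambda$ can be enlarged without discarding any function values. The error is at most $1+\LL_\Lambda$ times the error of best approximation, where the Lebesgue constant $\LL_\Lambda$ is the norm of $I_\Lambda$ with respect to the supremum norm. Since $s$ may be very large and $\Lambda$ is often chosen adaptively, one wants bounds on $\LL_\Lambda$ which involve only the number $N$ of nodes.

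Chkifa, Cohen and Schwab \cite{CCS} showed that $\LL_\Lambda\le N^{\theta+1}$ if the first $k$ points of the underlying sequence have Lebesgue constant at most $k^\theta$. For Leja sequences on the complex unit disc \cite{CP11,Ch13,Ch15} this leads to $N^2$. For their real projections, the $\Re$-Leja sequences \cite{CP12}, the known bound is $N^3$ \cite{CC}. Computations for the real Leja points suggest a quadratic bound on the cube as well, but the univariate estimate needed for this is unproved, see \cite[Section~3.2]{CM}. Recently Hofmann and Hecht \cite{HH} obtained $\LL_\Lambda\le C_sN^{\beta_s}$ for $\Re$-Leja sequences. Their exponent increases from $\beta_2=2.160\ldots$ to $\log_26=2.584\ldots$ as $s\to\infty$. On the polydisc their exponent increases to $1.771\ldots$, again with constants depending on $s$. To our knowledge it has remained open whether any real sequence gives a quadratic bound, and whether some sequence might even give the linear bound of the (non-hierarchical) Fekete points.

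Here we answer both questions. We construct a sequence in $[-1,1]$ with $\LL_\Lambda\le N^2$ for all $s$ and $\Lambda$. On the other hand, for every sequence there are lower sets on which $\LL_\Lambda$ is at least $N^{\log_23}$, up to a logarithmic factor. The upper bound rests on two devices:
\begin{enumerate}
\item we sum the norms of the functionals $f\mapsto\Delta_kf(y)$ over $k$ at a fixed point $y$, and take the supremum over $y$ only afterwards;
\item we refine Chebyshev points by tripling, with a particular order on the three new points.
\end{enumerate}
The first device also gives $\LL_\Lambda\le N^{5/3}$ for all Leja sequences on the disc. This exponent is smaller than the one in \cite{HH} for $s\ge10$. Sums over $k$ are used in \cite{HH} too, there for powers of the univariate Lebesgue constants. Ordering Chebyshev points by repeated preimages goes back to work on the Chebyshev iteration \cite{LF}, and the binary version of it underlies \cite{CP11,CP12,Ch13}.

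The situation changes if the number of univariate nodes is doubled from one level to the next, as in classical sparse grids. The general estimate for such grids in \cite{SW} contains a factor exponential in $s$. We show that Clenshaw--Curtis sparse grids satisfy $\LL_\Lambda\le N$ and that sparse grids of roots of unity satisfy $\LL_\Lambda\le N^{\log_23}$. Both exponents are optimal. For arbitrary lower sets of degrees our upper and lower bounds do not meet, and we do not determine the optimal exponent in that case.

Section~\ref{sec_op} introduces the operators and reduces the problem to one dimension. The cube and the polydisc are treated in Section~\ref{sec_lower_sets}. Sparse grids and the lower bound follow in Section~\ref{sec_sparse}, and Section~\ref{sec_conclusion} concludes.

Throughout, $\NN_0=\{0,1,2,\ldots\}$ and $[s]=\{1,\ldots,s\}$. The Chebyshev polynomial $T_M$ is given by $T_M(\cos t)=\cos Mt$. In a sum $\sum''$ the terms belonging to the points $\pm1$ are halved.

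\section{Hierarchical interpolation}\label{sec_op}

\subsection{The operators}

Let $D$ be the interval $[-1,1]$ or the closed unit disc. A \emph{nested family} consists of sets $X_0\subset X_1\subset\cdots\subset D$ with $m_l$ elements, where $1=m_0<m_1<\cdots$. Let $U_l$ be interpolation on $X_l$ by polynomials of degree less than $m_l$. We put $\Delta_l=U_l-U_{l-1}$, with $U_{-1}=0$ and $m_{-1}=0$. A sequence $z_0,z_1,\ldots$ of distinct points is identified with the family $X_l=\{z_0,\ldots,z_l\}$.

A set $\Lambda\subset\NN_0^s$ is \emph{lower} if it contains, with each $\bsnu$, all componentwise smaller elements of $\NN_0^s$. For a finite nonempty lower set, $I_\Lambda$ is the Lagrange interpolation operator on the grid $\bigcup_{\bsnu\in\Lambda}X_{\nu_1}\times\cdots\times X_{\nu_s}$, see \cite[Theorem~2.1]{CCS}. Its range is spanned by the monomials $\bsy^{\boldsymbol{k}}$ for which some $\bsnu\in\Lambda$ satisfies $k_j<m_{\nu_j}$ for all $j$. The number of nodes is
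$$
 N=N(\Lambda)=\sum_{\bsnu\in\Lambda}\prod_{j=1}^s(m_{\nu_j}-m_{\nu_j-1}),
$$
which equals $|\Lambda|$ in the case of a sequence. The \emph{exponent} of a family is the infimum of all $\theta$ such that $\LL_\Lambda\le CN^\theta$ for all $s$ and $\Lambda$, with one constant $C$.

Let $d_l(y)$ be the norm of the functional $f\mapsto\Delta_lf(y)$ on $C(D)$, that is, the sum of the moduli of its coefficients. Then $d_0=1$ and
\begin{equation}\label{eq_tri}
 \LL_\Lambda\le\sup_{\bsy\in D^s}\sum_{\bsnu\in\Lambda}\prod_{j=1}^sd_{\nu_j}(y_j).
\end{equation}
For a sequence, let $W$ be a polynomial of degree $k$ with zeros $z_0,\ldots,z_{k-1}$ and let $V(y)=(y-z_k)W(y)$. Newton's formula gives
\begin{equation}\label{eq_newton}
 d_k(y)=|W(y)|\sum_{j=0}^k\frac1{|V'(z_j)|}.
\end{equation}

\subsection{Reduction to one dimension}

The next lemma is proved by induction over slices, as in the estimates for lower sets in \cite{CCMNT}. The constant in its hypothesis has to be $1$, because any larger constant would enter once for each variable.

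\begin{lemma}\label{lem_tensor}
Let $\theta\ge1$ and assume that
$$
 \sum_{l=0}^Ld_l(y)\le m_L^\theta\quad\text{for all }L\in\NN_0\text{ and }y\in D.
$$
Then $\LL_\Lambda\le N^\theta$ for every $s$ and every finite nonempty lower set $\Lambda\subset\NN_0^s$.
\end{lemma}

\begin{proof}
We show by induction on $s$ that the sum in \eqref{eq_tri} is at most $N^\theta$. For $s=1$ this is the hypothesis. For $s>1$ the slices $\Lambda_l=\{\bsnu':(\bsnu',l)\in\Lambda\}$ are lower sets. The numbers $N_l=N(\Lambda_l)$ are nonincreasing and eventually zero. The induction hypothesis and summation by parts bound the sum by
$$
 \sum_ld_l(y_s)N_l^\theta\le\sum_lm_l^\theta(N_l^\theta-N_{l+1}^\theta)=\sum_l(m_l^\theta-m_{l-1}^\theta)N_l^\theta .
$$
Put $\sigma_l=\sum_{i\le l}(m_i-m_{i-1})N_i$ and $\sigma_{-1}=0$. Then $\sigma_{l-1}\ge m_{l-1}N_l$ and $\sigma_l-\sigma_{l-1}=(m_l-m_{l-1})N_l$. Convexity of $x\mapsto x^\theta$ therefore yields
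$$
 (m_l^\theta-m_{l-1}^\theta)N_l^\theta\le\sigma_l^\theta-\sigma_{l-1}^\theta .
$$
Summing over $l$ completes the proof, since $\sigma_l=N$ for large $l$.
\end{proof}

\section{Interpolation on lower sets}\label{sec_lower_sets}

In this section the family is a sequence, and we write $S_K(y)=\sum_{k<K}d_k(y)$. By Lemma~\ref{lem_tensor} it suffices to prove $S_K\le K^\theta$ for all $K\ge1$.

\subsection{A ternary ordering of Chebyshev points}

Let $0<|r|<1$. The equation $T_3(x)=4x^3-3x=r$ has three solutions in $(-1,1)$. They are nonzero and have distinct moduli, and we name them $\alpha,\beta,\gamma$ so that
$$
 |\gamma|<|\alpha|<|\beta| .
$$
Define lists $Z_n(r)$ by $Z_0(r)=(r)$ and by concatenation,
$$
 Z_{n+1}(r)=\big(Z_n(\alpha),Z_n(\beta),Z_n(\gamma)\big).
$$
Thus $Z_n(r)$ lists the $M=3^n$ solutions of $T_M(x)=r$, and
\begin{equation}\label{eq_prod}
 \prod_{x\in Z_n(r)}2(y-x)=2(T_M(y)-r).
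\end{equation}

For a polynomial $q$ let
$$
 \langle q\rangle_M=\max_{\xi\in[-1,1]}\frac1M\sum_{T_M(x)=\xi}|q(x)|,
$$
where solutions are counted with multiplicity. If $Z_n(r)=(x_0,\ldots,x_{M-1})$, we put
$$
 P_m(y)=\prod_{i<m}2(y-x_i),\quad Q_m(y)=\prod_{i>m}2(y-x_i),\quad w_m(y)=|P_m(y)|\,\langle Q_m\rangle_M .
$$
For $n=1$ we write $p_m$, $q_m$ and $e_m$ instead of $P_m$, $Q_m$ and $w_m$. The order $\alpha,\beta,\gamma$ is chosen to make the following estimates hold.

\begin{lemma}\label{lem_step}
For $0<|r|<1$ and $y\in[-1,1]$ we have
$$
 e_0(y)\le3,\qquad e_1(y)\le\tfrac{21}4,\qquad e_1(y)+e_2(y)\le6 .
$$
\end{lemma}

\begin{proof}
Any three solutions of $T_3(x)=\xi$ have sum $0$ and sum of squares $3/2$. Since $T_3$ is odd, we may assume that $\beta>0$. Then $\alpha=-a$, $\gamma=-g$ and $\beta=a+g$, where $0<g<a$ and $a^2+ag+g^2=3/4$. It follows that
$$
 g\le\tfrac12\le a\le\tfrac{\sqrt3}2\le\beta\le1,\qquad \ell:=2a+g=\sqrt{3-3g^2}.
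$$
Three real numbers $t_i$ with sum $\Sigma$ satisfy
$$
 |t_1|+|t_2|+|t_3|\le\max\Big\{|\Sigma|,\ \max_i|\Sigma-2t_i|\Big\}.
$$
We apply this to the values of $q_0$ and $q_1$ at the solutions of $T_3(x)=\xi$.

For $q_0(x)=4x^2-4ax+4a^2-3$ we have $\Sigma=12a^2-3\in[0,6]$. On $[-1,1]$ the function $\Sigma-2q_0(x)=4a^2+3+8ax-8x^2$ lies between $4(1-a)^2-9$ and $6a^2+3$. Hence $e_0=\langle q_0\rangle_3\le3$.

For $q_1(x)=2(x+g)$ we have $\Sigma=6g$ and $\Sigma-2q_1(x)=2g-4x$. Hence $\langle q_1\rangle_3\le2\kappa$ with $\kappa=(2+g)/3$. Using $\ell\le\sqrt3(1-g^2/2)$ and $ag=(\ell-g)g/2$ we obtain
$$
 e_1(y)\le4\kappa(1+a)=\tfrac43(2+\ell+ag)\le\tfrac43\Big(2+\sqrt3+\tfrac{\sqrt3}2g-g^2\Big)\le\tfrac43\Big(2+\sqrt3+\tfrac3{16}\Big)<\tfrac{21}4 .
$$

Finally, $e_1(y)+e_2(y)\le4|y+a|(\kappa+|y-\beta|)$. For $y\le-a$ this is at most $4\cdot\frac12(\frac56+2)<6$. For $-a\le y\le\beta$ it is at most
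$$
 (\kappa+\ell)^2=\Big(\tfrac23+\tfrac g3+\sqrt3\sqrt{1-g^2}\Big)^2\le\Big(\frac{2+\sqrt{28}}3\Big)^2<6 .
$$
For $y\ge\beta$ it is at most
$$
 4(1+\beta-g)\big(\tfrac53-\beta+\tfrac g3\big)\le4(1+\beta)\big(\tfrac53-\beta\big)\le\frac{11+4\sqrt3}3<6,
$$
where we used $\sqrt3/2\le\beta\le1$.
\end{proof}

We also need the partial sums of the $w_m$ along the longer lists.

\begin{lemma}\label{lem_partial}
Let $M=3^n$, $0<|r|<1$, $0\le j\le M$ and $\tau=j/M$. Then, for $y\in[-1,1]$,
$$
 \frac1{M^2}\sum_{m<j}w_m(y)\le\min\{1,\psi(\tau)\},\quad\text{where }\psi(\tau)=\min\Big\{\frac74\tau,\ \frac23+\frac\tau2\Big\}.
$$
\end{lemma}

\begin{proof}
Let $\rho_n(\tau)$ be the supremum of the left-hand side over $r$ and $y$. We prove by induction that
\begin{equation}\label{eq_rho}
 \rho_n(\tau)\le\min\{1,\tfrac74\tau\},\qquad\text{and}\qquad\rho_n(\tau)\le\tfrac{11}{12}\ \text{ if }\tau\le\tfrac23 .
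\end{equation}
For $n=0$ this holds because $w_0=1$.

Let $n\ge1$ and $M'=M/3$, and write $m=iM'+m'$ with $0\le m'<M'$. Let $P'_{m'}$, $Q'_{m'}$ and $w'_{m'}$ belong to the $i$th of the lists $Z_{n-1}(\alpha),Z_{n-1}(\beta),Z_{n-1}(\gamma)$, counted from $i=0$. By \eqref{eq_prod},
$$
 P_m=(p_i\circ T_{M'})\,P'_{m'},\qquad Q_m=(q_i\circ T_{M'})\,Q'_{m'} .
$$
Grouping the solutions of $T_M(x)=\xi$ by the value of $T_{M'}(x)$ gives $\langle Q_m\rangle_M\le\langle q_i\rangle_3\langle Q'_{m'}\rangle_{M'}$. Therefore
$$
 w_m(y)\le e_i(T_{M'}(y))\,w'_{m'}(y).
$$
Lemma~\ref{lem_step} now shows that $\rho_n\le1$, and that $\rho_n(\tau)\le\frac13\rho_{n-1}(3\tau)$ for $\tau\le\frac13$. For $\frac13<\tau\le\frac23$ it gives
$$
 \rho_n(\tau)\le\tfrac13+\tfrac7{12}\min\{1,\tfrac74(3\tau-1)\}\le\min\{\tfrac{11}{12},\tfrac74\tau\};
$$
both minima change branch at $\tau=11/21$. For $\tau>\frac23$ we have $1\le\frac74\tau$. This proves \eqref{eq_rho}.

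It remains to see that $\rho_n(\tau)\le\frac23+\frac\tau2$. For this use the bound $\frac74\tau$ if $\tau\le\frac12$, the bound $\frac{11}{12}$ if $\frac12\le\tau\le\frac23$, and the bound $1$ otherwise.
\end{proof}

\subsection{Interpolation in the cube}

Let $(r_1,r_2,r_3,r_4)=(\frac12,-\frac{\sqrt3}2,\frac{\sqrt3}2,-\frac12)$. Our sequence starts with $1,-1,0$ and continues, for $n=0,1,2,\ldots$, with
\begin{equation}\label{eq_seq}
 Z_n(r_1),\ Z_n(r_2),\ Z_n(r_3),\ Z_n(r_4).
\end{equation}
With $M=3^n$, the points which precede stage $n$ are $\cos(j\pi/(2M))$, $0\le j\le2M$. Stage $n$ completes them to $\cos(j\pi/(6M))$, $0\le j\le6M$.

\begin{theorem}\label{thm_cube}
For the sequence \eqref{eq_seq}, every $s\ge1$ and every lower set $\Lambda\subset\NN_0^s$ with $N$ elements, the Lebesgue constant on $[-1,1]^s$ satisfies
$$
 \LL_\Lambda\le N^2 .
$$
\end{theorem}

\begin{proof}
We have $d_1(y)=1-y$ and $d_2(y)=2(1-y^2)$. Hence $S_1=1$, $S_2\le3$ and $S_3\le5$.

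For $0\le i\le4$ put
$$
 G_i(t)=\sin2t\prod_{l\le i}2(\cos t-r_l),\qquad R_i(\xi)=\prod_{l>i}2(\xi-r_l).
$$
Then $G_4(t)=\sin6t$. Fix $M=3^n$ and define polynomials $\Omega_i$ by $\Omega_i(\cos t)=\sin t\,G_i(Mt)$. Let $z_k$ be the entry $x_m$ of $Z_n(r_i)$. In \eqref{eq_newton} we can take $W=\Omega_{i-1}P_m$, and \eqref{eq_prod} shows that
$$
 \Omega_4=2\,V\,Q_m\,(R_i\circ T_M).
$$
At the zeros $x=\cos(j\pi/(6M))$ of $\Omega_4$ we have $|\Omega_4'(x)|=6M$, except that $|\Omega_4'(\pm1)|=12M$. The product $Q_m\,(R_i\circ T_M)$ vanishes at those zeros which come after $z_k$. Hence
$$
 d_k(y)=|\Omega_{i-1}(y)P_m(y)|\,\frac1{3M}\sum_x{}''\,|Q_m(x)R_i(T_M(x))| .
$$
We group the points $x$ by the value $T_M(x)=\cos(j\pi/6)$. For $1\le j\le5$ there are $M$ simple solutions. For $j\in\{0,6\}$ the interior solutions are double and an endpoint is simple, so these groups contribute half of the sum with multiplicities. Thus
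\begin{equation}\label{eq_dk}
 d_k(y)\le w_m(y)\cdot\max_t|G_{i-1}(t)|\cdot\frac13\sum_{j=0}^6{}''\,|R_i(\cos(j\pi/6))| .
\end{equation}

For $i=1,2,3,4$ the last sum equals $9$, $8$, $5+2\sqrt3$ and $6$, respectively. Moreover $G_0(t)=\sin2t$ and
\begin{align*}
 G_1(t)&=(\sin3t+\sin t)-\sin2t,\\
 G_2(t)&=\sin4t+(\sqrt3-1)(\sin3t+\sin t)+(2-\sqrt3)\sin2t,\\
 G_3(t)&=\sin5t-\sin4t+\sin2t-\sin t .
\end{align*}
Since $|\sin3t+\sin t|=4|\sin t|\cos^2t\le8/(3\sqrt3)<1.54$, the functions $G_0,\ldots,G_3$ are bounded by $1$, $2.54$, $2.4$ and $4$. So \eqref{eq_dk} gives
$$
 d_k(y)\le c_i\,w_m(y),\qquad(c_1,c_2,c_3,c_4)=(3,\ 6.8,\ 6.8,\ 8).
$$

By Lemma~\ref{lem_partial}, stage $n$ contributes at most $24.6\cdot9^n$ to the sum of the $d_k$. Therefore
$$
 S_{2M+1}\le5+\tfrac{24.6}8(M^2-1)\le2+3.1M^2 .
$$
Every $K\ge4$ has the form $K=(i+1)M+1+j$ with $M=3^n$, $1\le i\le4$ and $1\le j\le M$. With $\tau=j/M$, Lemma~\ref{lem_partial} yields
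$$
 S_K\le2+M^2\big(B_i+c_i\psi(\tau)\big),\qquad(B_1,B_2,B_3,B_4)=(3.1,\ 6.1,\ 12.9,\ 19.7).
$$
The function $(i+1+\tau)^2-c_i\psi(\tau)$ decreases on $[0,\frac8{15}]$, because $2(i+\frac{23}{15})<\frac74c_i$. It increases on $[\frac8{15},1]$, because $2(i+1)>c_i/2$. At $\tau=\frac8{15}$ we have $\psi(\tau)=\frac{14}{15}$ and
$$
\begin{array}{c|cccc}
 i&1&2&3&4\\ \hline
 B_i+c_i\psi(\tau)\le&5.90&12.45&19.25&27.17\\
 (i+1+\tau)^2\ge&6.41&12.48&20.55&30.61
\end{array}
$$
Consequently $B_i+c_i\psi(\tau)\le(i+1+\tau)^2$ for all $\tau\in[0,1]$. This gives $S_K\le2+(K-1)^2\le K^2$, and Lemma~\ref{lem_tensor} applies with $\theta=2$.
\end{proof}

Since $I_\Lambda$ reproduces its range, we obtain the following error bound.

\begin{corollary}
For the sequence \eqref{eq_seq} and every continuous $f$ on $[-1,1]^s$,
$$
 \|f-I_\Lambda f\|_\infty\le(1+N^2)\inf\big\{\|f-p\|_\infty:\ p\in\operatorname{span}\{\bsy^{\bsnu}:\bsnu\in\Lambda\}\big\}.
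$$
\end{corollary}

Hence, if the best approximations along a family of lower sets converge like $N^{-b}$, then the interpolants converge like $N^{-(b-2)}$, uniformly in $s$.

\subsection{Interpolation in the polydisc}

Now let $D$ be the unit disc and $W_k(y)=\prod_{i<k}(y-z_i)$. A \emph{Leja sequence} is one with $|z_0|=1$ in which $z_k$ maximizes $|W_k|$ over $D$ for each $k\ge1$. We use the known fact that $z_{2k+1}=-z_{2k}$ and that $\hat z_k=z_{2k}^2$ is again a Leja sequence, see \cite{CP11,Ch13}. A hat marks quantities belonging to $(\hat z_k)$. The fact follows by induction: $W_{2k}(y)=\hat W_k(y^2)$, and the modulus of $W_{2k+1}(y)=\hat W_k(y^2)(y-z_{2k})$ is maximal only at $y=-z_{2k}$.

\begin{lemma}\label{lem_leja}
For every Leja sequence and every $k\ge0$,
$$
 d_{2k}(y)=\eta_k\,\hat d_k(y^2),\qquad d_{2k+1}(y)=|y-z_{2k}|\,\hat d_k(y^2),
$$
where $\eta_0=1$, $\eta_1=(1+\sqrt2)/2$ and $\eta_k\le\eta:=1.307$ for all $k$.
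\end{lemma}

\begin{proof}
At a node $\xi$ we have $|W_{2k+2}'(\xi)|=2|\hat W_{k+1}'(\xi^2)|$. The formula for $d_{2k+1}$ therefore follows from \eqref{eq_newton}.

Since $W_{2k+1}(y)=W_{2k+2}(y)/(y+z_{2k})$, the formula for $d_{2k}$ holds with $\eta_k$ equal to a weighted mean over $x=\hat z_0,\ldots,\hat z_k$. The weights are $1/|\hat W_{k+1}'(x)|$, and the values are
$$
 h(x)=\tfrac12\big(|\xi+z_{2k}|+|\xi-z_{2k}|\big)=\sqrt{1+\tfrac12|x-\hat z_k|},\qquad\xi^2=x .
$$
This gives $\eta_0$ and $\eta_1$.

In general put $u=|x-\hat z_k|/2$ and $v=|x+\hat z_k|/2$. Then $u^2+v^2=1$, $h(x)^2=1+u$ and $h(-x)^2=1+v$. For odd $k$ the points $x$ and $-x$ have equal weights. For even $k$ their weights are in the ratio $v:u$, where $-\hat z_k$ has weight zero. The mean of $h^2$ over such a pair is $1+(u+v)/2$ in the first case and $1+2uv/(u+v)$ in the second. Both are at most $1+1/\sqrt2<1.307^2$, and Jensen's inequality completes the proof.
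\end{proof}

\begin{theorem}\label{thm_disc}
For every Leja sequence on the unit disc, every $s\ge1$ and every lower set $\Lambda\subset\NN_0^s$ with $N$ elements, the Lebesgue constant on the polydisc satisfies
$$
 \LL_\Lambda\le N^{5/3}.
$$
\end{theorem}

\begin{proof}
The function $S_K$ is subharmonic, so we may assume that $|y|=1$. We have $S_1=1$ and $S_2=1+|y-z_0|\le3<\lambda:=2^{5/3}$. Put
$$
 \Phi(y,z)=1+\tfrac1{14}|y+z|\in[1,\tfrac87],\qquad F_K(y)=\sum_{k<K}d_k(y)\Phi(y,z_k).
$$
Then $S_K\le F_K$. We show that $F_K\le K^{5/3}$ for all $K\ge3$ and all Leja sequences.

Let $u=|y-z_{2k}|/2$ and $v=|y+z_{2k}|/2$. Then $u^2+v^2=1$, $u\le1-v^2/2$ and $\Phi(y^2,\hat z_k)\ge1+(1-2v^2)/7$. Hence
$$
 \lambda\Phi(y^2,\hat z_k)-\eta\big(1+\tfrac v7\big)-2u\big(1+\tfrac u7\big)\ge0.035-0.187v+0.378v^2>0 .
$$
With Lemma~\ref{lem_leja} we conclude that
\begin{equation}\label{eq_even}
 F_{2K}(y)\le\lambda\hat F_K(y^2)-\sum_{k<K}(\eta-\eta_k)\hat d_k(y^2).
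\end{equation}
The next term of the sum is at most $\frac87\eta\,\hat d_K(y^2)$, and $\frac87\eta\le\vartheta\lambda$ with $\vartheta=0.471$. Therefore
\begin{equation}\label{eq_odd}
 F_{2K+1}(y)\le\lambda\big((1-\vartheta)\hat F_K(y^2)+\vartheta\hat F_{K+1}(y^2)\big).
\end{equation}

We first check $K=3,4,5$. With $u$ and $v$ as above for $k=0$,
$$
 F_2=1+\tfrac v7+2u\big(1+\tfrac u7\big)\le\tfrac{23}7+\tfrac v7-\tfrac97v^2\le3.29 .
$$
Since $d_2\le1+\sqrt2$, this gives $F_3\le6.06<3^{5/3}$. By \eqref{eq_even},
$$
 F_4(y)\le\lambda\hat F_2(y^2)-0.3-0.09\,\hat d_1(y^2).
$$
If $\hat d_1(y^2)\ge1$, the right-hand side is at most $10.06<4^{5/3}$. Otherwise $\hat F_2(y^2)\le16/7$, and the same bound holds. Finally $d_4\le\eta(1+\sqrt2)$, so $F_5\le13.7<5^{5/3}$.

Now let $K\ge3$ and assume that the claim holds for $K$ and $K+1$. Then \eqref{eq_even} gives it for $2K$. The error formula for linear interpolation and the mean value theorem show that
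\begin{align*}
 (1-\vartheta)K^{5/3}+\vartheta(K+1)^{5/3}&\le(K+\vartheta)^{5/3}+\tfrac5{36}K^{-1/3}\\
 &\le(K+\vartheta)^{5/3}+\tfrac53\big(\tfrac12-\vartheta\big)K^{2/3}\le\big(K+\tfrac12\big)^{5/3}.
\end{align*}
So \eqref{eq_odd} gives the claim for $2K+1$. The theorem now follows from Lemma~\ref{lem_tensor}.
\end{proof}

\section{Sparse grids}\label{sec_sparse}

\subsection{Clenshaw--Curtis points and roots of unity}

The \emph{Clenshaw--Curtis family} in $[-1,1]$ is given by $X_0=\{0\}$ and $X_l=\{\cos(j\pi/2^l):0\le j\le2^l\}$ for $l\ge1$, see \cite{BNR}. The \emph{dyadic family} in the unit disc takes for $X_l$ the roots of unity of order $2^l$. In both cases $\Lambda$ is a lower set of levels and $N=N(\Lambda)$ counts the nodes.

\begin{theorem}\label{thm_sparse}
For every $s\ge1$ and every finite nonempty lower set $\Lambda\subset\NN_0^s$ we have $\LL_\Lambda\le N$ for the Clenshaw--Curtis family and $\LL_\Lambda\le N^{\log_23}$ for the dyadic family.
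\end{theorem}

\begin{proof}
For the Clenshaw--Curtis family we need $\sum_{l\le L}d_l\le2^L+1$ for $L\ge1$. We have $d_1(y)=|y|+y^2$, which settles $L=1$. With $c=1/\sqrt2$,
$$
 \Delta_2f(y)=\sum_\pm2y(1-y^2)(y\pm c)\big(f(\pm c)-U_1f(\pm c)\big).
$$
Each of the two functionals in the last brackets has norm $\frac32+c$. Hence
$$
 d_2(y)\le8.83\,|y|(1-y^2)\max\{|y|,c\}.
$$
For $|y|\le c$ we use $|y|(1-y^2)\le2/(3\sqrt3)$ and obtain $d_0+d_1+d_2\le4.62$. For $|y|\ge c$ we use $|y|\le(1+y^2)/2$ and obtain
$$
 d_0+d_1+d_2\le1.5+10.33y^2-8.83y^4\le4.53 .
$$
This settles $L=2$.

Interpolation at the $M+1$ points $\cos(j\pi/M)$ has Lebesgue constant at most $1+\frac2\pi\log M$, see \cite{EZ} and the survey \cite{Bru}. Therefore $d_l\le2+\frac2\pi(2l-1)\log2$. This gives $d_3\le4.21$, so that $\sum_{l\le3}d_l\le8.83<9$. It also gives $d_l\le2^{l-1}$ for $l\ge4$, which settles all remaining $L$.

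For the dyadic family we need $\sum_{l\le L}d_l\le3^L$. The Lagrange polynomials of the $m$th roots of unity are $\ell_x(y)=\frac1m\sum_{j<m}(y\bar x)^j$. They satisfy $\sum_x|\ell_x(y)|^2\le1$ on the disc, and hence $\|U_l\|\le2^{l/2}$. Thus $d_1(y)=|y-1|\le2$ and $d_l\le2^{l/2}+2^{(l-1)/2}\le2\cdot3^{l-1}$ for $l\ge2$. In both cases Lemma~\ref{lem_tensor} applies.
\end{proof}

\subsection{A lower bound on the Lebesgue constant}

The lower bound uses only the first two levels. The coefficients which appear in its proof are those of the combination formula for Smolyak's algorithm, see \cite{WW}.

\begin{theorem}\label{thm_lower}
Let $1\le k<s$ and $\Lambda=\{\bsnu\in\{0,1\}^s:\nu_1+\cdots+\nu_s\le k\}$. For every nested family we have
$$
 \LL_\Lambda\ge\frac{s-k}s\,2^k\binom sk\qquad\text{and}\qquad N=\sum_{i=0}^k\binom si(m_1-1)^i .
$$
\end{theorem}

\begin{proof}
The formula for $N$ is immediate from the definition. Let $X_0=\{u\}$ and $v\in X_1\setminus X_0$. Then $\Delta_0f(v)=f(u)$ and $\Delta_1f(v)=f(v)-f(u)$. For $\uu\subseteq[s]$ let $\bsy_\uu$ be the point with coordinates $v$ on $\uu$ and $u$ elsewhere. If $|\uu|=i\le k$, the coefficient of $f(\bsy_\uu)$ in $I_\Lambda f(v,\ldots,v)$ is
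$$
 \sum_{j=0}^{k-i}(-1)^j\binom{s-i}j=(-1)^{k-i}\binom{s-i-1}{k-i}.
$$
The points $\bsy_\uu$ are distinct, so
$$
 \LL_\Lambda\ge\sum_{i=0}^k\binom si\binom{s-i-1}{k-i}=\binom sk\sum_{i=0}^k\binom ki\frac{s-k}{s-i}\ge\frac{s-k}s\,2^k\binom sk .\qedhere
$$
\end{proof}

\begin{corollary}\label{cor_lower}
For every nested family with $m_1=2$, and in particular for every sequence, there are lower sets with $N$ arbitrarily large and
$$
 \LL_\Lambda\ge\frac{N^{\log_23}}{3(2+\log_2N)} .
$$
For the Clenshaw--Curtis family there are lower sets with $N\to\infty$ and $\LL_\Lambda/N\to1$.
\end{corollary}

\begin{proof}
Let $m_1=2$, let $3$ divide $s$ and take $k=2s/3$. Then $2^k\binom sk$ is the largest term in the binomial expansion of $(1+2)^s$, so it is at least $3^s/(s+1)$. The first claim follows because $2^{s-1}\le N\le2^s$.

For the Clenshaw--Curtis family we have $m_1=3$. Fix $k$ and let $s\to\infty$. Then $N\sim2^k\binom sk$, and the second claim follows from Theorems~\ref{thm_sparse} and~\ref{thm_lower}.
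\end{proof}

\subsection{Summary of the exponents}

Theorems~\ref{thm_cube}--\ref{thm_sparse} and Corollary~\ref{cor_lower} combine as follows.

\begin{theorem}
The Clenshaw--Curtis family has exponent $1$ and the dyadic family has exponent $\log_23$. Every sequence in the interval or in the disc has exponent at least $\log_23$. The sequence \eqref{eq_seq} has exponent at most $2$, and every Leja sequence on the disc has exponent at most $5/3$.
\end{theorem}

\section{Conclusion}\label{sec_conclusion}

One explicit real sequence gives a quadratic bound on the Lebesgue constant for all lower sets in all dimensions. On the cube this improves both the cubic bound of \cite{CC} and the exponents of \cite{HH} for every $s\ge2$. The sequence is not of $\Re$-Leja type, so the result does not improve the known bounds for those particular nodes.

A linear bound is impossible when nodes are added one at a time, while Clenshaw--Curtis sparse grids attain it with the optimal constant $1$. The smallest exponent that a sequence can have lies in $[\log_23,2]$ for the interval and in $[\log_23,5/3]$ for the disc. Its exact value remains open.

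\end{document}
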